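# All permutation bimodules and a homotopy-coherent Yoshida theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer and Dell'Ambrogio proved that the bicategory of *right-free* permutation bimodules classifies cohomological Mackey 2-functors. We remove the right-freeness hypothesis and lift the classification to (∞,2)-categories. For the bicategory of all integral permutation bimodules, neither the cohomological relations nor any higher coherence data need be imposed. They follow from full faithfulness of inflation along surjections with elementary abelian kernel. In this criterion no prime can be omitted and the rank cannot be bounded.

## 1. Introduction

### Known results

Yoshida [Yo] identified cohomological Mackey functors with additive functors on permutation modules. A Mackey 2-functor [BD20] is *cohomological* if, for every inclusion of finite groups $i\colon H\to G$, the composite $\mathrm{Id}\to i_*i^*=i_!i^*\to\mathrm{Id}$ is multiplication by $[G:H]$. Fix a commutative ring $k$.

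**Theorem BD** (Balmer–Dell'Ambrogio [BD24, Theorem 1.5 and §6]). *Restriction to finite groupoids is a biequivalence from $k$-linear pseudofunctors $\mathsf{biperm}^{\mathrm{rf}}_k\to\mathrm{ADD}_k$ to $k$-linear cohomological Mackey 2-functors.*

Here $\mathsf{biperm}^{\mathrm{rf}}_k$ is the bicategory of finite groupoids and right-free permutation bimodules, and $\mathrm{ADD}_k$ is that of $k$-linear additive categories. To my knowledge this is the best known universal property of permutation bimodules. It has two limitations.

First, its proof linearizes spans of bisets, which requires right-freeness. For example, the span $*\leftarrow C_2\to *$ of right $C_2$-sets linearizes to $2$, but $-\times_{C_2}*$ turns it into the identity.

Second, it concerns ordinary categories, so it gives no action of *complexes* of bimodules. Dell'Ambrogio [De, §9] asks for further motivic constructions in connection with Broué's conjecture.

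There are related results for spans and bisets. Cnossen–Lenz–Linskens [CLL] prove an (∞,2)-categorical universal property of iterated spans. Balmer–Mutlu [BM] construct free Mackey 2-functors. One categorical level lower, Ganter and Nakaoka characterize biset functors by the relation $\mathrm{def}\circ\mathrm{inf}=\mathrm{id}$; see [Na, DH].

### Setting

From now on "category" means ∞-category and "2-category" means (∞,2)-category, unless we say "ordinary". We write $\mathrm{Cat}$ for the 2-category of categories in a fixed sufficiently large universe, and $\mathcal G$ for the (2,1)-category of finite groupoids. Fibres and pullbacks are homotopy fibres and pullbacks.

A *global category* is a functor $M\colon\mathcal G^{op}\to\mathrm{Cat}$, written $f\mapsto f^*$. A *gerbe* is a map with nonempty connected fibres; between groups, it is a surjection. Restriction along a gerbe is called *inflation*.

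A *Mackey ∞-functor* is a global category satisfying the axioms of [BD20]:

- its values and restriction functors are additive;
- it sends finite disjoint unions to products;
- for faithful $i$, the functor $i^*$ has adjoints $i_!\dashv i^*\dashv i_*$, both satisfying base change, and $i_!\simeq i_*$.

Those with ordinary values are, up to strictification, the Mackey 2-functors.

Let $\mathcal D$ be a nonempty class of finite groups closed under subgroups, quotients and extensions, as in the theory of biset functors [We]. A *$\mathcal D$-map* is a map of groupoids whose kernels on automorphism groups lie in $\mathcal D$. These maps are closed under composition and base change. For the class $\mathcal D=1$ of trivial groups they are the faithful maps.

A global category has *$\mathcal D$-pushforwards* if, for every $\mathcal D$-map $f$, the functor $f^*$ has a left adjoint $f_!$ satisfying base change. A transformation is *$\mathcal D$-continuous* if it commutes with these left adjoints. A global category has *$\mathcal D$-deflations* if it has $\mathcal D$-pushforwards and inflation along every $\mathcal D$-gerbe is fully faithful.

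Let $\mathrm{Mack}^{\mathcal D}$ be the 2-category of Mackey ∞-functors with $\mathcal D$-deflations and $\mathcal D$-continuous maps. Every Mackey ∞-functor lies in $\mathrm{Mack}^1$. The example $G\mapsto\mathrm{Mod}(kG)$ has all deflations, given by coinvariants.

Let $\mathsf{Perm}^{\mathcal D}_k$ be the following ordinary bicategory. Its objects are finite groupoids. Its 1-cells $H\to G$ are the $(G,H)$-bimodules isomorphic to $k[S]$, for a finite biset $S$ with right stabilizers in $\mathcal D$. Its 2-cells are the bimodule maps. Thus $\mathsf{Perm}^1_k=\mathsf{biperm}^{\mathrm{rf}}_k$, and the class of all groups gives all permutation bimodules. Let
$$h\colon\mathcal G^{op}\to\mathsf{Perm}^{\mathcal D}_k$$
send $u\colon G\to H$ to $k[H(-,u-)]$. We write $\mathrm{Fun}^\times$ for the 2-functors $N$ such that $Nh$ sends finite disjoint unions to products.

### New results

**Theorem A.** *For every $k$ and $\mathcal D$, restriction along $h$ is a biequivalence from $k$-linear pseudofunctors $\mathsf{Perm}^{\mathcal D}_k\to\mathrm{ADD}_k$ to $k$-linear cohomological Mackey 2-functors with $\mathcal D$-deflations and $\mathcal D$-continuous maps. If $\mathcal D$ contains the solvable groups, the word "cohomological" can be deleted. For $k=\mathbb Z$ it can be deleted only in that case.*

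Theorem BD is the case $\mathcal D=1$, and it is an input to the proof.

For the coherent version, let $P(X)$ be the ordinary monoidal category of finite permutation $kX$-modules. Then $P$ is a monoid in global categories. Let $\mathrm{Coh}^{\mathcal D}_k$ be the 2-category of $P$-modules $M$ with $\mathcal D$-pushforwards such that the canonical map
$$f_!f^*m\longrightarrow (f_!\mathbf 1)\otimes m \tag{PF}$$
is invertible for every $\mathcal D$-map $f$ and every $m$. Its morphisms are the $\mathcal D$-continuous module maps. This parallels the description of cohomological Mackey functors as modules over the fixed-point Green functor.

**Theorem B.** *For every $k$ and $\mathcal D$ there is an equivalence of (∞,2)-categories*
$$\mathrm{Coh}^{\mathcal D}_k\simeq\mathrm{Fun}(\mathsf{Perm}^{\mathcal D}_k,\mathrm{Cat}),$$
*under which the forgetful functor to global categories is $h^*$.*

The main result shows that the module structure is often automatic.

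**Theorem C.**

1. *If a Mackey ∞-functor has fully faithful inflation along all group surjections with elementary abelian kernel, then all its inflations are fully faithful.*
2. *For every $\mathcal D$, the 2-functor*
$$h^*\colon\mathrm{Fun}^\times(\mathsf{Perm}^{\mathcal D}_{\mathbb Z},\mathrm{Cat})\longrightarrow\mathrm{Mack}^{\mathcal D}$$
*restricts to an equivalence between the full sub-2-categories of objects with fully faithful inflations.*
3. *This 2-functor is itself an equivalence if and only if $\mathcal D$ contains all solvable groups.*

In particular, the bicategory of all integral permutation bimodules classifies Mackey ∞-functors with deflations. No $\mathbb Z$-linear structure on the ∞-categories is assumed; it is part of the conclusion.

Corollary 4.2 gives the action of complexes and of splendid Rickard equivalences. Proposition 6.1 replaces the quotient description of [BD24] by an ∞-categorical localization.

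## 2. Universal arrows

For a global category $M$, write $M|_H$ for its restriction to $\mathcal G_{/H}$. For $m\in M(H)$ and $Z\to H$, write $m|_Z$ for the restriction of $m$. The following notions apply over both $\mathcal G$ and $\mathcal G_{/H}$.

An *arrow $y\to x$ over $f\colon Y\to X$* is a morphism $y\to f^*x$. Such arrows compose as morphisms in the cartesian fibration of $M$. The arrow is *universal* if
$$\mathrm{Map}(x,x')\to\mathrm{Map}(y,f^*x')$$
is an equivalence for all $x'$. It is *stably universal* if all its base changes are universal.

Thus $M$ has $\mathcal D$-pushforwards exactly when each object admits a stably universal arrow over each $\mathcal D$-map. A transformation is $\mathcal D$-continuous exactly when it preserves these arrows. The definitions give the following.

**(U1)** Let $\alpha\colon z\to y$ be (stably) universal over $g$. Every arrow out of $z$ over $fg$ factors uniquely as $\beta\alpha$ with $\beta$ over $f$. Moreover, $\beta$ is (stably) universal if and only if $\beta\alpha$ is.

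**(U2)** The tautological arrows $f^*x\to x$ are all universal if and only if $f^*$ is fully faithful.

Every $f\colon Y\to X$ factors as a gerbe $Y\to\tau Y$ followed by a faithful map. Here $\tau Y$ is the action groupoid of the $X$-set $x\mapsto\pi_0Y_x$. This factorization commutes with base change.

Put $[Y]=k[\pi_0Y_\bullet]\in P(X)$. This is the left Kan extension of $\mathbf 1_Y$, so there is a stably universal *basic arrow* $\mathbf 1_Y\to[Y]$ over $f$. Every object of $P(X)$ receives a basic arrow over a faithful map. By (U1), $P$ has all pushforwards, and we obtain:

**(U3)** A map out of $P|_H$ is $\mathcal D$-continuous if it sends basic arrows over $\mathcal D$-maps to universal arrows.

Permutation modules are dualizable. On any $P$-module, $V\otimes-$ therefore has right adjoint $V^\vee\otimes-$, compatibly with restriction. Applying this adjunction to both mapping spaces gives:

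**(U4)** In a $P$-module, tensoring with $V\in P(X)$ preserves (stably) universal arrows over any $Y\to X$.

Identify $(G,H)$-bimodules with $G\times H$-modules by inversion. Then
$$F_H(G):=\mathsf{Perm}^{\mathcal D}_k(H,G)\subseteq P(G\times H)$$
consists of the objects $[Z]$ for maps $j=(a,b)\colon Z\to G\times H$ with $a$ a $\mathcal D$-map. Since $\mathcal D$ is closed under quotients, we may replace $Z$ by $\tau Z$ and take $j$ faithful. The formula $[Z]\otimes_H[Z']\cong[Z\times_HZ']$ shows that these bimodules are closed under composition.

Base change and the projection formula for ordinary modules show that $F_H\in\mathrm{Coh}^{\mathcal D}_k$. Its pushforwards are the functors $(f\times H)_!$. We write $e_H=\Delta_!\mathbf 1\in F_H(H)$ for the identity bimodule.

## 3. Free objects and the proof of Theorem B

We follow the strategy, also used in [CLL], of identifying free objects first.

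Let $R$ be either $P$ or the terminal monoid $*$. An $*$-module is just a global category. Limits, colimits, tensors $\mathcal K\times M$ and cotensors of $R$-modules are computed pointwise. Full subcategories closed under restriction and the action form a submodule. We write $\mathrm{Hom}^{\mathcal D}_R$ for the category of $\mathcal D$-continuous module maps.

**Proposition 3.1.** *Let $M$ be an $R$-module with $\mathcal D$-pushforwards. Suppose evaluation at $\mathbf 1_H$ is an equivalence*
$$\mathcal Q:=\mathrm{Hom}^{\mathcal D}_{R|_H}(P|_H,M|_H)\longrightarrow M(H). \tag{$*$}$$
*Then evaluation at $e_H$ is an equivalence $\mathrm{Hom}^{\mathcal D}_R(F_H,M)\to M(H)$.*

*Proof.* Put $M^H(G)=M(G\times H)$. The projections $\pi\colon G\times H\to G$ make $M^H$ an $R$-module and give a module map $\pi^*\colon M\to M^H$. Each $q\in\mathcal Q$ induces a module map $\bar q\colon F_H\subseteq P^H\to M^H$.

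Let $\mathcal E$ be the category of triples $(q,\phi,\eta)$, where $q\in\mathcal Q$, where $\phi\colon F_H\to M$ is a module map, and where $\eta\colon\bar q\to\pi^*\phi$ has components that are stably universal over $\pi$.

*Step 1: $\mathcal E\to\mathcal Q$ is an equivalence.* The comma module $(M^H)^{[1]}\times_{M^H}M$ consists of arrows over $\pi$. By (U4), the stably universal ones form a full submodule $\mathcal U$. By universality, the source map $\mathcal U\to M^H$ is pointwise fully faithful. Since
$$\mathcal E=\mathcal Q\times_{\mathrm{Hom}_R(F_H,M^H)}\mathrm{Hom}_R(F_H,\mathcal U),$$
it suffices to show that each $\bar qV$ admits a stably universal arrow over $\pi$.

Write $V=[Z]$, with $j\colon Z\to G\times H$ faithful and $a=\pi j$ a $\mathcal D$-map. The arrow $q(\mathbf 1_Z)\to\bar qV$ over $j$ is stably universal. Also, $q(\mathbf 1_Z)$ admits a stably universal arrow over $a$. Now apply (U1).

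*Step 2: in any triple, $\phi$ is $\mathcal D$-continuous.* Let $V\to V'$ be universal over a $\mathcal D$-map $f$. Then $\bar qV\to\bar qV'$ is universal over $f\times H$. The arrows $\bar qV\to\phi V$ and $\bar qV'\to\phi V'$ are also universal. By (U1), so is $\phi V\to\phi V'$. We thus have a projection
$$\mathrm{pr}\colon\mathcal E\to\mathrm{Hom}^{\mathcal D}_R(F_H,M).$$

*Step 3: $\mathrm{ev}_{e_H}\circ\mathrm{pr}$ is an equivalence.* The composite $q(\mathbf 1_H)\to\bar q(e_H)\to\phi(e_H)$ is natural in the triple. It is universal over $\pi\Delta=\mathrm{id}$, hence invertible. The claim follows from Step 1 and $(*)$.

*Step 4: $\mathrm{pr}$ has a section.* For $b\colon Z\to H$, let $\gamma_b=(\mathrm{id},b)\colon Z\to Z\times H$. The functors $(\gamma_b)_!\colon P(Z)\to F_H(Z)$ commute with restriction, pushforward and the $P$-action. This follows from base change, composition of left adjoints and the projection formula. They define a $\mathcal D$-continuous module map
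$$q_0\colon P|_H\to F_H|_H.$$

For $Z=G\times H$ we have $(\pi\times H)\gamma_b=\mathrm{id}$. By (U1), the identity of $V$ factors through a universal arrow $\eta_0\colon\bar q_0V\to V$ of $F_H$ over $\pi$. These arrows form a transformation $\bar q_0\to\pi^*$ of module maps. All coherence conditions for $q_0$ and $\eta_0$ are equalities in ordinary categories. They hold after precomposition with the universal arrows $V\to(\gamma_b)_!V$, and therefore hold.

Now send $\phi$ to $(\phi q_0,\phi,\phi\eta_0)$. To see that this lies in $\mathcal E$, take $V=[Z]$ as in Step 1. In
$$q_0(\mathbf 1_Z)\to\bar q_0V\to V,$$
the first arrow and the composite are universal over the $\mathcal D$-maps $j$ and $a$. Their images under $\phi$ are stably universal. By (U1), so is $\phi\eta_0$.

By Steps 3 and 4, $\mathrm{pr}$ has both a left and a right inverse. Hence it is an equivalence, and so is $\mathrm{ev}_{e_H}$. ∎

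**Lemma 3.2.** *The 2-category of $R$-modules with $\mathcal D$-pushforwards and $\mathcal D$-continuous maps has colimits and tensors, computed pointwise. So does $\mathrm{Coh}^{\mathcal D}_k$.*

*Proof.* For tensors, the pushforwards of $\mathcal K\times M$ are $\mathrm{id}\times f_!$, and the assertions are immediate.

Let $(M_t)_{t\in\mathcal J}$ be a diagram with pointwise colimit $M$, and let $f\colon Y\to X$ be a $\mathcal D$-map. The transformation $f^*\colon M_\bullet(X)\to M_\bullet(Y)$ has pointwise left adjoints that commute with the transition maps. It therefore has a left adjoint in the 2-category $\mathrm{Fun}(\mathcal J,\mathrm{Cat})$ [Ha, §4].

The colimit is a 2-functor and its cocone is 2-natural. So $f^*$ has a left adjoint on $M$, and each $M_t\to M$ preserves universal arrows over $f$.

Every object of a colimit of categories comes from a term of the diagram. Stability of universal arrows, condition (PF), and continuity of a map out of $M$ are all tested on objects. They can therefore be checked on the $M_t$. ∎

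**Proof of Theorem B.** Let $M\in\mathrm{Coh}^{\mathcal D}_k$. The module $P|_H$ is free of rank one and $\mathcal G_{/H}$ has a terminal object. Hence evaluation identifies the category of all module maps $P|_H\to M|_H$ with $M(H)$. All these maps are $\mathcal D$-continuous, by (PF) and (U3). Proposition 3.1 gives
$$\mathrm{Hom}^{\mathcal D}_P(F_H,M)\simeq M(H). \tag{1}$$

Tensoring on the right with bimodules defines a 2-functor
$$F\colon(\mathsf{Perm}^{\mathcal D}_k)^{op}\to\mathrm{Coh}^{\mathcal D}_k,\qquad H\mapsto F_H.$$
Its construction involves only ordinary categories. It is fully faithful by (1), since $e_G\otimes_GV\cong V$.

Define $\Psi M=\mathrm{Hom}^{\mathcal D}_P(F_-,M)$. The equivalence (1) is restriction along the map $\mathrm{Map}_{\mathcal G}(-,H)\to F_H$ induced by $h$. This map is natural in $H$, so $h^*\Psi$ is the forgetful functor. By Lemma 3.2, $\Psi$ preserves colimits and tensors. It is also conservative.

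We use the enriched Yoneda lemma [Hi]. The category $\mathrm{Fun}(\mathsf{Perm}^{\mathcal D}_k,\mathrm{Cat})$ is presentable and is generated under colimits by the objects
$$\mathcal K\times\mathsf{Perm}^{\mathcal D}_k(H,-)\simeq\Psi(\mathcal K\times F_H).$$

Let $\mathcal C$ be the class of $M'$ such that $\mathrm{Map}(M',M)\to\mathrm{Map}(\Psi M',\Psi M)$ is an equivalence for all $M$. It contains every $\mathcal K\times F_H$ and is closed under colimits. Thus $\Psi|_{\mathcal C}$ is fully faithful and essentially surjective.

For arbitrary $M$, choose $M'\in\mathcal C$ and an equivalence $\Psi M'\simeq\Psi M$. It lifts to a map $M'\to M$, which is invertible by conservativity. So $\Psi$ is an equivalence of underlying categories. As it preserves tensors, it is an equivalence of 2-categories. ∎

## 4. Ordinary and stable values

**Lemma 4.1.** *Let $N\in\mathrm{Fun}^\times(\mathsf{Perm}^{\mathcal D}_k,\mathrm{Cat})$. Then $Nh\in\mathrm{Mack}^{\mathcal D}$, every $N(V)$ is additive, and $N$ is additive on Hom categories.*

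*Proof.* Inside $\mathsf{Perm}^{\mathcal D}_k$ we have the adjunctions $f_!\dashv f^*$ for $\mathcal D$-maps and $i^*\dashv i_!$ for faithful maps. They satisfy base change, and the counit is invertible for $\mathcal D$-gerbes. Any 2-functor preserves these facts.

Applied to the fold maps $G^{\sqcup n}\to G$, they show that $N(G)$ has finite coproducts and products. The same adjunctions compute direct sums of bimodules. Hence
$$\mathsf{Perm}^{\mathcal D}_k(H,G)\to\mathrm{Fun}(N(H),N(G))$$
preserves finite coproducts and products.

Given $x,y\in N(G)$, take $H=G\sqcup G$ and evaluate at $(x,y)$. We get a functor from an additive category that preserves finite coproducts and products and has $x$ and $y$ in its image. So $N(G)$ is pointed, and both $x\sqcup y\to x\times y$ and the shear map of $x$ are invertible. Thus $N(G)$ is additive. Finally, $N(V)$ preserves these sums because composition of bimodules is biadditive. ∎

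**Proof of the biequivalence in Theorem A.** For a gerbe $f$ we have $f_!\mathbf 1=\mathbf 1$, so (PF) says that $f^*$ is fully faithful. Every $\mathcal D$-map is a $\mathcal D$-gerbe followed by a faithful map. Hence an object of $\mathrm{Coh}^1_k$ lies in $\mathrm{Coh}^{\mathcal D}_k$ exactly when it has $\mathcal D$-deflations.

The inclusions of right-free bimodules into the $F_H$ are natural in $H\in\mathsf{Perm}^1_k$ and preserve $e_H$. So, by (1), Theorem B identifies $\mathrm{Coh}^{\mathcal D}_k\to\mathrm{Coh}^1_k$ with the restriction
$$\mathrm{Fun}(\mathsf{Perm}^{\mathcal D}_k,\mathrm{Cat})\to\mathrm{Fun}(\mathsf{Perm}^1_k,\mathrm{Cat}). \tag{2}$$
Thus (2) is an equivalence onto the sub-2-category of objects with $\mathcal D$-deflations, $\mathcal D$-continuous maps, and all 2-cells between these.

Suppose $N\in\mathrm{Fun}^\times$ has ordinary values. By Lemma 4.1 it is a $k$-linear pseudofunctor to $\mathrm{ADD}_k$ in a unique way: a scalar $c$ acts on $N(G)$ by $N(c\cdot\mathrm{id}_{e_G})$. Transformations between such functors are automatically additive and $k$-linear. Conversely, $k$-linear pseudofunctors preserve direct sums of objects. Now combine (2) with Theorem BD. ∎

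As in [BD24], one may pass to block completions when the values are idempotent complete. The remaining assertions of Theorem A are proved in §5.

Write $(-)^\natural$ for idempotent completion and $K^b$ for the stable category of bounded complexes up to chain homotopy.

**Corollary 4.2.** *Let $M\in\mathrm{Coh}^{\mathcal D}_k$ send finite disjoint unions to products. Suppose its values are stable and idempotent complete, and its restrictions are exact. Then the action of bimodules extends to exact functors*
$$K^b\big(\mathsf{Perm}^{\mathcal D}_k(H,G)^\natural\big)\to\mathrm{Fun}^{\mathrm{ex}}(M(H),M(G))$$
*that carry tensor products to composites.*

*Proof.* The bimodule $[Z]$ acts by the exact functor $a_!b^*$. Additive functors from an ordinary additive category $\mathcal B$ to a stable category extend uniquely to exact functors on $K^b(\mathcal B)$ [BCKW, §7.4]. With Lemma 4.1 and idempotent completeness, this gives the extension. The functors $(C,C')\mapsto M(C\otimes C')$ and $(C,C')\mapsto M(C)M(C')$ are exact in each variable and agree on bimodules. They agree by uniqueness. ∎

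For a central idempotent $b\in kG$, let $M(G)b$ be the essential image of the action of $kGb$. A splendid Rickard complex between blocks $kHc$ and $kGb$ has terms that are summands of bifree permutation bimodules, and so does its inverse. It therefore induces an equivalence $M(H)c\simeq M(G)b$ for every $M$ as above.

## 5. Elementary abelian kernels

Let $M$ be a Mackey ∞-functor. Its homotopy categories form a Mackey 2-functor $\mathrm{Ho}\,M$. The Rectification Theorem [BD20, Theorems 1.2.1 and 3.4.3] lets us identify $i_!=i_*$ there with the following properties.

**(R1)** The left and right base change maps are mutually inverse.

**(R2)** For faithful $i\colon Y\to X$, splitting $Y\times_XY$ into its diagonal and the complement gives $i^*i_!y\cong y\oplus y'$. The counit of $i^*\dashv i_*$ is the projection to $y$.

**(R3)** The identification is compatible with composition, equivalences and disjoint unions.

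Let $B(K)$ be the Burnside ring of a finite group $K$, and let $I(K)$ be the kernel of the cardinality map $B(K)\to\mathbb Z$. Let $J(K)\subseteq I(K)$ be the subgroup spanned by the elements
$$\mathrm{Ind}_L^K([E]-[V]).$$
Here $L\le K$ acts affinely on a finite affine space $E$ over a prime field, and $V$ is its translation module, regarded as an $L$-set. In this section brackets denote classes in the Burnside ring.

The next lemma is an induction argument in the style of Dress; compare [BS].

**Lemma 5.1.** *$J(K)=I(K)$.*

*Proof.* The groups $J(K)$ are closed under induction and, by the Mackey formula, under restriction. They are ideals because $[K/L]\,x=\mathrm{Ind}_L^K\mathrm{Res}^K_Lx$. We induct on $|K|$, the trivial group being clear.

Suppose $K$ is a $q$-group for a prime $q$. Every proper subgroup $L$ lies in a normal subgroup $L'$ of index $q$. The set $K/L'$ is an affine line with trivial translation module, so $[K/L']-q\in J(K)$. Hence
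$$[K/L]-[K:L]=\mathrm{Ind}_{L'}^K\big([L'/L]-[L':L]\big)+[L':L]\big([K/L']-q\big)$$
lies in $J(K)$. These elements span $I(K)$.

Otherwise, at least two primes divide $|K|$. For such a prime $q$, let $E$ and $V$ be the elements of $\mathbb F_qK$ of augmentation $1$ and $0$, respectively. The $K$-fixed elements of $\mathbb F_qK$ are the multiples of $\sum_{g\in K}g$, and all have augmentation $0$. Thus $E^K=\varnothing$ and $|V^K|=q$.

So $[V]-[E]$ equals $q$ plus a combination of orbits $[K/L]$ with $L$ proper. Using two different primes, we get
$$1\equiv\sum_{L<K}n_L[K/L]\pmod{J(K)}$$
for some integers $n_L$. For $x\in I(K)$, this gives $x\equiv\sum n_L\mathrm{Ind}_L^K\mathrm{Res}^K_Lx\equiv0$ by induction. ∎

**Proposition 5.2.** *Suppose that inflation along $V\rtimes L\to L$ is full in $\mathrm{Ho}\,M$ whenever $V$ is elementary abelian. Then $\mathrm{Ho}\,M$ is cohomological.*

*Proof.* For a finite $K$-set $S$, let $i_S$ be the map from its action groupoid to $K$. Define
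$$\chi_S\colon\mathrm{Id}\to(i_S)_*i_S^*=(i_S)_!i_S^*\to\mathrm{Id}$$
on $\mathrm{Ho}\,M(K)$. By (R3), $\chi$ extends additively to $B(K)$, with $\chi_1=\mathrm{id}$. Also by (R3), for $i\colon L\le K$, the map $\chi_{\mathrm{Ind}\,x}$ is $i_!\chi_xi^*$ composed with a unit and a counit. So $\chi_x=0$ implies $\chi_{\mathrm{Ind}\,x}=0$. By (R1),
$$u^*\chi_S=\chi_{u^*S}\,u^*$$
for every homomorphism $u$.

Let $E$ be an affine $L$-space with translation module $V$. Let $S$ be the set $V$ with the affine action of $V\rtimes L$. The projection $\pi\colon V\rtimes L\to L$ has sections $s_0(l)=(0,l)$ and $s_1(l)=(le-e,l)$, for a chosen $e\in E$. They satisfy $s_0^*S=V$ and $s_1^*S\cong E$.

For $m\in M(L)$, fullness gives $\chi_S(\pi^*m)=\pi^*\alpha$ for some endomorphism $\alpha$ of $m$. Applying $s_0^*$ and $s_1^*$ gives
$$\chi_V(m)=\alpha=\chi_E(m).$$
Thus $\chi$ kills $J(K)=I(K)$. In particular $\chi_{K/L}=[K:L]$. ∎

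**Proof of Theorem C(1).** By Proposition 5.2, $\mathrm{Ho}\,M$ is cohomological. A surjection with solvable kernel is a composite of surjections with elementary abelian kernels, so its inflation is fully faithful. By additivity, it suffices to treat a group surjection $K\to Q$, with kernel $A$.

Fix a prime $\ell$ and a Sylow $\ell$-subgroup $S$ of $A$. Choose $L\le K$ minimal among the subgroups that contain $S$ and surject onto $Q$. By the Frattini argument $N_L(S)$ is another such subgroup, so $S$ is normal in $L$.

By minimality, no proper subgroup of $L/S$ surjects onto $Q$. Hence $(L\cap A)/S$ lies in the Frattini subgroup of $L/S$, and is nilpotent. Therefore $L\to Q$ has solvable kernel. Moreover, $[K:L]=[A:L\cap A]$ is prime to $\ell$.

Fix $x,y\in M(Q)$ and $n\ge0$. For a group $K'$ over $Q$, put
$$T(K')=\pi_n\big(\mathrm{Map}(x|_{K'},y|_{K'}),0\big).$$
The composite $T(Q)\to T(K)\to T(L)$ is an isomorphism. So the first map is injective, and its cokernel is isomorphic to the kernel of the second.

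For $i\colon L\le K$, the second map is precomposition with the counit $i_!i^*(x|_K)\to x|_K$. Multiplication by $[K:L]$ factors through this counit. Hence that kernel is killed by $[K:L]$.

For every prime $\ell$, the cokernel of $T(Q)\to T(K)$ is thus killed by an integer prime to $\ell$. It therefore vanishes. Since the mapping spaces are grouplike, inflation is fully faithful. ∎

If $\mathcal D$ contains the solvable groups, Proposition 5.2 shows that "cohomological" is redundant in Theorem A. The following example proves the converse for $k=\mathbb Z$.

**Example 5.3 (sharpness).** For a nontrivial finite group $Q$, put
$$\Lambda G=\mathrm{Fun}(Q,G),\qquad M_Q(G)=\mathrm{Fun}(\Lambda G,\mathrm{Ab}).$$
The functor $\Lambda$ preserves finite disjoint unions, pullbacks and faithful maps. So $M_Q$ is a Mackey 2-functor with all pushforwards.

It is not cohomological. The object equal to $\mathbb Z$ on the component of $\mathrm{id}_Q\in\Lambda Q$, and zero elsewhere, restricts to zero on the trivial subgroup. But it is not killed by $|Q|$.

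Let $\pi\colon K\to K/A$ be a surjection. The fibre of $\Lambda\pi$ over $\varphi\colon Q\to K/A$ is the groupoid of splittings of the pulled-back extension, with $A$-conjugations as morphisms. If all these fibres are nonempty and connected, then $\pi^*$ is fully faithful on $M_Q$.

*No prime can be omitted.* Take $Q=C_q$. By Sylow's theorem, the condition holds whenever $q\nmid|A|$. If $\mathcal D$ does not contain all solvable groups, it omits some $C_q$, and all its members have order prime to $q$. Then $M_{C_q}$ lies in $\mathrm{Mack}^{\mathcal D}$ and is not cohomological. This completes the proof of Theorem A.

*The rank cannot be bounded.* Given $r\ge1$, let $Q$ be the universal central extension of the alternating group of degree $5(r+1)$. It is quasisimple with centre of order $2$, and $H_1(Q)=H_2(Q)=0$. It contains $C_3^{r+1}$ and $C_5^{r+1}$.

For $\ell\ne q$, the group $C_\ell^{r+1}$ does not embed in $\mathrm{GL}_r(\mathbb F_q)$, by simultaneous diagonalization. Hence $Q$ acts trivially on every elementary abelian group $A$ of rank at most $r$. Every extension of $Q$ by such an $A$ therefore splits uniquely. So $M_Q$ has fully faithful inflation for all these kernels, yet is not cohomological. By Proposition 5.2, not all its inflations are fully faithful.

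## 6. Permutation modules as a localization

From now on $k=\mathbb Z$. Let $\mathcal A(X)$ be the span category whose objects are finite groupoids over $X$ and whose morphisms are spans
$$Y\xleftarrow{\,i\,}Z\xrightarrow{\,g\,}Y'$$
over $X$, with $i$ faithful. It is semiadditive under disjoint union. Pullback makes $\mathcal A$ a global category sending finite disjoint unions to products. It has all pushforwards, given by composition. We write $\mathbf 1_X$ for the object $X\to X$. Each $Y\in\mathcal A(X)$ receives a stably universal *basic arrow* from $\mathbf 1_Y$.

Let $P_{\mathbb N}(X)$ be the ordinary category of commutative monoids with $X$-action of the form $\mathbb N[S]$, for finite $X$-sets $S$. Define
$$\lambda\colon\mathcal A(X)\to P_{\mathbb N}(X),\qquad \lambda Y=\mathbb N[\pi_0Y_\bullet].$$
On each fibre, $\lambda$ sends the span above to $[y]\mapsto\sum_{z\in i^{-1}(y)}[gz]$. The fibres $i^{-1}(y)$ are finite sets because $i$ is faithful.

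This formula respects composition of spans. It is natural in $X$, being the composite of $\mathcal A(X)\to\mathrm{Fun}(X,\mathcal A(*))$ with the formula for $X=*$. Let $W$ be the class of spans $Y=Y\to Y'$ whose forward map is a gerbe.

The next result is in the spirit of the Dold–Thom theorem and of Schwede's work on symmetric products [Sc].

**Proposition 6.1.** *The functor $\lambda$ induces an equivalence of ∞-categories $\mathcal A(X)[W^{-1}]\simeq P_{\mathbb N}(X)$.*

*Proof.* The functor $\lambda$ inverts $W$ and is essentially surjective. Let $\iota\colon\mathcal G_{/X}\to\mathcal A(X)$ be the inclusion of forward maps. Call a presheaf of spaces on either category *local* if it inverts the gerbes, and write $L$ for the localization.

Mapping spaces in $\mathcal A(X)[W^{-1}]$ are the values of the presheaves $L\,\mathrm{Map}(-,Y)$. The target of
$$\theta_Y\colon\mathrm{Map}_{\mathcal A(X)}(-,Y)\to\mathrm{Hom}(\lambda-,\lambda Y)$$
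is local. So it suffices to show that $\theta_Y$ is a local equivalence.

Let $S_n\to X$ be the finite groupoid with fibres
$$(S_n)_x=\coprod_{d\le n}(Y_x^d)_{h\Sigma_d}.$$
A map $Z\to S_n$ over $X$ classifies a faithful map $Z'\to Z$ with fibres of size at most $n$, together with a map $Z'\to Y$ over $X$. Hence
$$\iota^*\mathrm{Map}_{\mathcal A(X)}(-,Y)\simeq\operatorname*{colim}_n\mathrm{Map}_X(-,S_n).$$

The set $\pi_0(S_n)_x$ consists of the elements of degree at most $n$ in $\mathbb N[\pi_0Y_x]$. A map $Z\to\tau S_n$ over $X$ is a map of $X$-sets $\pi_0Z_\bullet\to\pi_0(S_n)_\bullet$. Hence
$$\iota^*\mathrm{Hom}(\lambda-,\lambda Y)\simeq\operatorname*{colim}_n\mathrm{Map}_X(-,\tau S_n).$$
By the formula for $\lambda$, the map $\iota^*\theta_Y$ is the colimit of the maps represented by the gerbes $S_n\to\tau S_n$. It is therefore a local equivalence.

For $w\in W$, the map $\lambda w$ is invertible. By two-out-of-three, $\iota^*\mathrm{Map}(-,w)$ is a local equivalence. Since $\iota^*$ preserves colimits, it follows that it preserves all local equivalences. It also preserves local objects.

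Consequently $\iota^*L\theta_Y$ is a local equivalence between local objects, hence an equivalence. Finally, $\iota^*$ is conservative because $\iota$ is essentially surjective. ∎

We also write $\lambda$ for the composite $\mathcal A\to P_{\mathbb N}\to P$. Let $\mathrm{Fun}^\oplus$ denote functors preserving finite sums.

**Corollary 6.2.** *For every additive category $\mathcal N$, restriction along $\lambda$ identifies $\mathrm{Fun}^\oplus(P(X),\mathcal N)$ with the full subcategory of $\mathrm{Fun}^\oplus(\mathcal A(X),\mathcal N)$ of functors inverting $W$.*

*Proof.* Proposition 6.1 gives this with $P_{\mathbb N}$ in place of $P$. The functor $c\colon P_{\mathbb N}(X)\to P(X)$ is essentially surjective and preserves sums. On Hom sets it is $\mathbb N^r\to\mathbb Z^r$, where $r$ counts the orbits on the product of the two bases. This map is also the homotopical group completion.

The restriction
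$$c^*\colon\mathrm{Fun}^\oplus(P(X),\mathrm{Sp}_{\ge0})\to\mathrm{Fun}^\oplus(P_{\mathbb N}(X),\mathrm{Sp}_{\ge0})$$
is conservative and preserves limits and colimits. Its target is generated under colimits by the group completions of the corepresentable functors. On these generators the unit of its left adjoint is invertible, by the preceding paragraph. Hence $c^*$ is an equivalence.

For general $\mathcal N$, use the additive Yoneda embedding $\mathcal N\subseteq\mathrm{Fun}(\mathcal N^{op},\mathrm{Sp}_{\ge0})$ and the essential surjectivity of $c$. ∎

## 7. Proof of Theorem C(2) and C(3)

A functor $(\mathcal G_{/H})^{op}\to\mathrm{Cat}$ is *biadjointable* if the following hold:

- it has all pushforwards;
- for faithful $i$, it has right adjoints $i_*$ satisfying base change;
- for every pullback square $fi'=if'$ with $i$ faithful, the map $f_!i'_*\to i_*f'_!$ is invertible.

The last map is the mate of the inverse base change map $i'_*f'^*\to f^*i_*$.

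**Theorem CLL.** *The functor $\mathcal A|_H$ is biadjointable. For biadjointable $M'$, evaluation at $\mathbf 1_H$ is an equivalence from the category of maps $\mathcal A|_H\to M'$ commuting with all $f_!$ and all $i_*$ to $M'(H)$.*

This is [CLL, Theorem A] combined with the Yoneda lemma. Take their base category to be $\mathcal G_{/H}$, their classes $E=I$ to be all maps, and their class $P$ to be the faithful maps. The latter are left cancellable, stable under base change and $0$-truncated, as required. In their 2-category of iterated spans, the object $H\to H$ corepresents $\mathcal A|_H$ [CLL, §4].

**Proposition 7.1.** *Let $M$ be a Mackey ∞-functor with fully faithful inflations. For every $\mathcal D$ and $H$, evaluation at $\mathbf 1_H$ is an equivalence from the category of maps $P|_H\to M|_H$ preserving universal arrows over $\mathcal D$-maps to $M(H)$.*

*Proof. Step 1: a biadjointable subfunctor.* For $m\in M(H)$ and any $g\colon Z\to X$ over $H$, the object $m|_Z$ admits a stably universal arrow over $g$. Indeed, $m|_Z\to m|_{\tau Z}$ is stably universal by (U2), and $\tau Z\to X$ is faithful.

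Let $M'(X)\subseteq M(X)$ be the full subcategory of targets of these arrows, for all $m$ and $g$. Then $M'(H)=M(H)$, and $M'$ is closed under restriction. By (U1), each object of $M'$ admits, over every map, an arrow that is stably universal in $M$ and has target in $M'$. So $M'$ has all pushforwards. It is closed under $i_*\simeq i_!$, and therefore inherits the right adjoints and their base change.

The third condition can be checked on homotopy categories. By (R1), the map $i'_*f'^*\to f^*i_*$ is the left base change map $i'_!f'^*\to f^*i_!$. Its mate is the canonical isomorphism $f_!i'_!\cong i_!f'_!$. Thus $M'$ is biadjointable.

*Step 2: maps out of $\mathcal A$.* Let $\mathcal S$ be the category of maps $\phi\colon\mathcal A|_H\to M|_H$ preserving all universal arrows. Such a map lands in $M'$. It preserves finite sums, since these are pushforwards along fold maps.

It also commutes with $i_*$ for faithful $i\colon Y\to X$. In $\mathcal A$ we have $i_*=i_!$. The counit at $Z$ is the backward map $Z\times_XY\leftarrow Z$, which is the projection onto the diagonal summand. The map $\phi$ preserves this projection, and by (R2) its image is the counit in $M$.

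Conversely, a map to $M'$ commuting with all pushforwards belongs to $\mathcal S$. So Theorem CLL shows that evaluation is an equivalence $\mathcal S\simeq M(H)$.

*Step 3: these maps invert $W$.* Let $\phi\in\mathcal S$, put $m=\phi(\mathbf 1_H)$, and let $w\colon Y\to Y'$ be a gerbe over $X$. The arrow $m|_Y\to\phi(Y)$ is universal. Its composite with $\phi(w)$ equals
$$m|_Y\to m|_{Y'}\to\phi(Y'),$$
which is universal by (U2) and (U1). Hence $\phi(w)$ is invertible.

*Step 4: passage to $P$.* The category of transformations between Cat-valued functors $A$ and $M$ is the end of the categories $\mathrm{Fun}(A(X),M(Y))$ [GHN]. All restriction functors here preserve sums, and those of $\mathcal A$ preserve $W$. Taking the end of Corollary 6.2, we find that $q\mapsto q\lambda$ identifies the pointwise additive maps $P|_H\to M|_H$ with the pointwise additive maps $\mathcal A|_H\to M|_H$ inverting $W$.

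If $q\lambda\in\mathcal S$, then $q$ sends basic arrows to universal arrows. By (U3) it preserves all universal arrows.

Conversely, suppose $q$ preserves universal arrows over faithful maps. Then it is pointwise additive. It preserves the basic arrows over gerbes by (U2), and hence all basic arrows by factorization. So $q\lambda\in\mathcal S$ by (U1).

The category in the statement is therefore equivalent to $\mathcal S\simeq M(H)$. ∎

**Proof of Theorem C(2).** The 2-functor $h^*$ is well defined by Lemma 4.1. Let $\mathrm{Cat}^{\mathcal D}$ be the 2-category of global categories with $\mathcal D$-pushforwards and $\mathcal D$-continuous maps. It contains $\mathrm{Mack}^{\mathcal D}$ as a full sub-2-category. By Theorem B, it suffices to study the forgetful functor
$$U\colon\mathrm{Coh}^{\mathcal D}_{\mathbb Z}\to\mathrm{Cat}^{\mathcal D}.$$

Its source is presentable and its target is locally small. It preserves colimits by Lemma 3.2, so it has a right adjoint $U_*$ [Lu, 5.5.2.9–10]. Since $U$ also preserves tensors, this is an adjunction of 2-categories.

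Let $M\in\mathrm{Mack}^{\mathcal D}$ have fully faithful inflations. At $H$, the counit $UU_*M\to M$ is the composite
$$(U_*M)(H)\simeq\mathrm{Hom}^{\mathcal D}_P(F_H,U_*M)\simeq\mathrm{Hom}^{\mathcal D}_*(F_H,M)\xrightarrow{\ \mathrm{ev}_{e_H}\ }M(H).$$
The last map is an equivalence by Proposition 7.1 and Proposition 3.1 with $R=*$. So the counit is invertible at $M$.

If $\widetilde M\in\mathrm{Coh}^{\mathcal D}_{\mathbb Z}$ lies over such an $M$, the triangle identity and conservativity of $U$ show that the unit is invertible at $\widetilde M$. Thus $U$ and $U_*$ restrict to the asserted equivalence. ∎

**Proof of Theorem C(3).** If $\mathcal D$ contains the solvable groups, every object of $\mathrm{Mack}^{\mathcal D}$ has fully faithful inflations by C(1). Then C(2) applies to all objects.

Otherwise, Example 5.3 gives an ordinary object of $\mathrm{Mack}^{\mathcal D}$ that is not cohomological. It is not in the image of $h^*$, because the cohomological relations hold in $\mathsf{Perm}^{\mathcal D}_{\mathbb Z}$. ∎
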